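\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CD}{\mathbb{CD}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gC}{\mathfrak{g}^{\C}}
\newcommand{\GC}{G^{\C}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A global Weierstrass representation and a dense $h$-principle for
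Hamiltonian stationary Lagrangian surfaces in Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\'elein and Romon represented Hamiltonian stationary Lagrangian surfaces in the
five Einstein Hermitian symmetric spaces of complex dimension two by holomorphic
potentials. Their construction requires a contractible domain, and it is only
local for the two hyperbolic targets. We show that on every open Riemann surface
both obstructions, the period problem and the failure of the Iwasawa
decomposition, can be removed by a change of the potential which is arbitrarily
small on a given Runge compact set. Moreover the image can be prescribed up to
any error: every continuous map from an open Riemann surface to one of these
spaces is approximated, in the fine $C^0$ topology, by complete conformal
Hamiltonian stationary Lagrangian immersions.
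\end{abstract}

\section*{Introduction}

A Lagrangian surface in a K\"ahler 4-manifold $M$ is \emph{Hamiltonian
stationary} if its area is critical under compactly supported Hamiltonian
deformations \cite{O}. When $M$ is Einstein, this means that its Maslov form is
harmonic. Conformal parametrizations of such surfaces solve a determined
elliptic system, and minimal Lagrangian surfaces are the solutions whose Maslov
form vanishes.

H\'elein and Romon discovered that this system is integrable, first in $\C^2$
\cite{HR1} and then in $\CP^2$, $\CP^1\times\CP^1$ and their non compact duals
\cite{HR2}; see \cite{BK} for a twistorial explanation. Adapting the method of
Dorfmeister, Pedit and Wu \cite{DPW}, they produce a surface by integrating a
holomorphic potential and applying a loop group Iwasawa decomposition
\cite[Theorem 3.5]{HR2}. Their theorem has two restrictions. The domain is
contractible, so that periods do not arise. The Iwasawa decomposition is a
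hypothesis, which for the hyperbolic targets they obtain only near the identity.

Later work has dealt with these restrictions in special situations. Tori in
$\C^2$ and $\CP^2$ have been described by finite type and spectral methods
\cite{HR1,HR3,MR}. Dorfmeister and Ma \cite{DM} proved that minimal Lagrangian
surfaces in $\CP^2$ of any topology come from invariant potentials. They solve
the closing conditions for a class of cylinders and stress how hard these are in
general. For non compact groups, the breakdown of the Iwasawa decomposition was
analysed for $SU(1,1)$ in \cite{BRS}, and globality was proved for Smyth
potentials in \cite{U}. Minimal Lagrangian surfaces in the dual of
$\CP^1\times\CP^1$ are treated by loop groups in \cite{KZ}.

In this paper we obtain a global theory for all five targets and all open
Riemann surfaces $L$. Call a potential \emph{admissible} on a subset of $L$ if
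the Iwasawa decomposition holds there and the periods close. Every conformal
Hamiltonian stationary Lagrangian immersion of $L$ comes from a potential
admissible on $L$ (Proposition~\ref{converse}). Our main result,
Theorem~\ref{main}, goes in the other direction:
\begin{quote}\em
A potential which is admissible near a Runge compact set $K\subset L$ can be
approximated on $K$ by potentials which are admissible on the whole of $L$ and
give complete immersions. These immersions can be chosen arbitrarily close, in
the fine $C^0$ topology, to any continuous map $L\to M$ extending the original
surface, and with any compatible Maslov class.
\end{quote}
In particular Gromov's $C^0$-dense $h$-principle for Lagrangian immersions
\cite{G} persists, on open surfaces, after imposing both Hamiltonian
stationarity and the conformal structure. To our knowledge this is new even for
the disc in $\C^2$. It is false for minimal surfaces, by the maximum principle.
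It implies for instance that every open Riemann surface, including $\C$, has a
complete proper conformal Hamiltonian stationary Lagrangian immersion into the
complex hyperbolic plane, and also into any ball of $M$.

The proof exploits the term of order $\lambda^{-2}$ in the potential, which
carries the Maslov form and has no counterpart for harmonic maps. A potential
consisting of this term alone gives a constant map, and its Iwasawa
decomposition never breaks down. We show that this is stable, uniformly in the
size of the term (Proposition~\ref{key}). A very large Maslov form then allows
us to extend a surface across an annulus of any modulus while hardly moving it.
A second use of the same term moves the boundary in any direction we like.

Several tools come from elsewhere. The correction of periods by a dominating
family, the insertion of rapidly rotating discs along the boundary, and the
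induction over an exhaustion follow the Oka theory of minimal surfaces of
Alarc\'on, Forstneri\v{c} and L\'opez \cite{AFL}. The proof of
Proposition~\ref{key} adapts the steepest descent method of Deift and Zhou
\cite{DZ}, in the $\dbar$ form developed in \cite{MM,DMM}.

\section{Lagrangian lifts and loop groups}

\subsection{The five symmetric spaces}

Throughout, $M$ is $\C^2$, $\CP^2$, the complex hyperbolic plane $\CD^2$,
$\CP^1\times\CP^1$ or $\CD^1\times\CD^1$, the two factors of a product having
the same curvature. Let $G$ be the identity component of the group of
holomorphic isometries and $H$ the stabilizer of a point $o$. As $G$ has trivial
centre, we identify it with its adjoint group. It is thus a group of real
matrices, with connected complexification $\GC$. Write $\g=\h\oplus\m$, where
$\m\simeq T_oM$ has complex structure $J$. We use the following facts from
\cite[\S1.2 and \S4]{HR2}.

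The compact group $H$ is connected, and so is the kernel $G_0$ of
$\det_\C:H\to U(1)$, which is isomorphic to $SU(2)$ or $U(1)$. We have
$\h=\g_0\oplus\R Y$, where $Y$ is central in $\h$ and $\ad Y|_\m=J$. There is an
automorphism $\tau$ of order four whose $i^k$-eigenspaces $\gC_k$ are $\gC_0$,
$\gC_2=\C Y$ and two conjugate planes with $\gC_{-1}\oplus\gC_1=\m^\C$. For
$v\in\m$ we write $v=v_{-1}+v_1$ accordingly.

We also need the $\pm i$-eigenspaces $\m^\pm$ of $J$. They are abelian,
invariant under $H^\C$ and exchanged by $\tau$, and $[\m^+,\m^-]\subset\h^\C$.
We extend the metric of $\m$ to an inner product on $\g$ invariant under $H$ and
$\tau$, and use the operator norm on matrices. Elements of $H$ are then unitary.

Let $L$ be a Riemann surface, $F:L\to G$ a lift of $f=F\cdot o$, and
$\alpha=F^{-1}dF$. Denote by $\alpha_k$ the component in $\gC_k$, and by
$\alpha'$, $\alpha''$ the $(1,0)$ and $(0,1)$ parts. The lift is
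\emph{Lagrangian} if $\alpha''_{-1}=0$.

\begin{proposition}[{\cite[Propositions 1.3 and 2.1]{HR2}}]\label{HR}
An immersion $f$ is conformal and Lagrangian if and only if it has local
Lagrangian lifts. These are unique up to $G_0$-valued gauges. The immersion is
moreover Hamiltonian stationary if and only if
\begin{equation}\label{alpha}
\alpha_\lambda=\lambda^{-2}\alpha'_2+\lambda^{-1}\alpha_{-1}+\alpha_0
+\lambda\alpha_1+\lambda^2\alpha''_2
\end{equation}
is flat for all $\lambda\in S^1$.
\end{proposition}

The map $FG_0:L\to G/G_0$ is the \emph{tangent section}, and its homotopy class
is what we call the Maslov class. The form $\alpha_2$ is a constant multiple of
the Maslov form times $Y$. For a Lagrangian lift, $df$ has rank two where
$\alpha_{-1}\neq0$ and vanishes elsewhere.

\subsection{Loop groups}

A map $\phi$ of the variable $\lambda$ is \emph{twisted} if
$\phi(i\lambda)=\tau(\phi(\lambda))$. We use the algebra norm
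$\|\phi\|=\sum_k2^{|k|}|\hat\phi_k|$, so that our loops extend to the annulus
$\frac12\le|\lambda|\le2$. Let $\Lambda\GC$ be the Banach Lie group of twisted
$\GC$-valued loops of finite norm. The subgroup $\Lambda G$ consists of those
with values in $G$ on $S^1$. The subgroup $\Lambda^+\GC$ consists of those which
extend holomorphically to the disc, with values in $\GC$ and with
$\phi(0)\in G_0^\C$. The Lie algebras are $\Lambda\gC$, $\Lambda\g$ and
$\Lambda^+\gC$. We have
\[
\Lambda\gC=\Lambda\g\oplus\mathfrak b,\qquad
\mathfrak b=\{\xi\in\Lambda^+\gC:\ \xi(0)\in i\g_0\},
\]
and we denote by $\pi$ the projection on $\Lambda\g$. Evaluation at $\lambda=1$
maps $\Lambda\g$ onto $\g$, hence $\Lambda G$ onto $G$.

By the inverse function theorem, the set $\Omega=\Lambda G\cdot\Lambda^+\GC$ is
open. Since $\Lambda G\cap\Lambda^+\GC=G_0$, each $\Phi\in\Omega$ has a unique
\emph{normalized} factorization $\Phi=FB$ with $B(0)\in\exp(i\g_0)$, and the
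factors depend smoothly on $\Phi$. The smooth map
\[
\Pi:\Omega\to M,\qquad \Pi(FB)=F(1)\cdot o
\]
satisfies $\Pi(\chi\Phi B)=\chi(1)\cdot\Pi(\Phi)$ for $\chi\in\Lambda G$ and
$B\in\Lambda^+\GC$. The basic example is the \emph{vacuum}, defined for
$w\in\C$ by
\begin{equation}\label{vacuum}
e^{w\lambda^{-2}Y}=E_w\,e^{-\bar w\lambda^2Y},\qquad
E_w=\exp\big((w\lambda^{-2}+\bar w\lambda^2)Y\big).
\end{equation}
It lies in $\Omega$ and is mapped by $\Pi$ to $o$. Let $D$ be the open unit
disc.

\begin{lemma}\label{elem}
{\rm(a)} Suppose $\Phi\in\Lambda\GC$ equals $FB$ on $S^1$, where $F:S^1\to G$
and $B:\bar D\to\GC$ are continuous and twisted, $B$ is holomorphic in $D$, and
$B(0)\in G_0^\C$. Then $F\in\Lambda G$ and $B\in\Lambda^+\GC$.

{\rm(b)} The group $\Lambda^+\GC$ is connected. A continuous map
$b:i\R/2\pi i\Z\to\Lambda^+\GC$ with $b|_{\lambda=0}\in\exp(i\g_0)$ is a uniform
limit of holomorphic maps $\C/2\pi i\Z\to\Lambda^+\GC$.
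\end{lemma}
\pf (a) The product $\Phi B^{-1}$ extends $F$ to $\frac12\le|\lambda|\le1$ and
has an absolutely convergent Fourier series on $|\lambda|=\frac12$. Since $F$ is
real on $S^1$, reflection gives $\|F\|<\infty$. Then $B=F^{-1}\Phi$ has finite
norm too.

(b) The dilations $\phi(s\lambda)$ retract $\Lambda^+\GC$ onto $G_0^\C$. So the
group is connected and $b$ is null-homotopic. Hence $b$ is a finite product of
exponentials of continuous maps into $\Lambda^+\gC$, which we approximate by
trigonometric polynomials. \bbox

\subsection{Admissible potentials}

From now on $L$ is an \emph{open} (connected and non compact) Riemann surface.
Let $\Pot\subset\Lambda\gC$ be the space of loops with no power of $\lambda$
below $\lambda^{-2}$. It is invariant under $\Ad\Lambda^+\GC$. A
\emph{potential} is a holomorphic 1-form with values in $\Pot$.

\begin{definition}
A \emph{datum} on a connected open set $U\subset L$ is a potential $\mu$ on $U$
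together with a solution $\Phi:\tilde U\to\Lambda\GC$ of $d\Phi=\Phi\mu$ on the
universal cover. It is \emph{admissible} if
\begin{enumerate}
\item[\rm(I)] $\Phi$ takes its values in $\Omega$;
\item[\rm(P)] the monodromy, defined by $\Phi\circ\gamma=\chi(\gamma)\Phi$, takes
its values in $\mathcal Z=\{\chi\in\Lambda G:\chi(1)=1\}$.
\end{enumerate}
On a disconnected set we take one datum on each component.
\end{definition}

For an admissible datum let $\Phi=FB$ be the normalized factorization. Then $B$
and $F|_{\lambda=1}$ are single valued on $U$. The form
\begin{equation}\label{gauge}
F^{-1}dF=\Ad B(\mu)-dB\,B^{-1}
\end{equation}
is real, and its terms of negative degree in $\lambda$ are $(1,0)$-forms of
degree $-2$ and $-1$. So it has the shape \eqref{alpha}, as in
\cite[Theorem 3.5]{HR2}. We call $f=\Pi(\Phi):U\to M$ the \emph{surface} of the
datum and $F|_{\lambda=1}G_0$ its tangent section. By Proposition~\ref{HR}, $f$
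is a conformal Hamiltonian stationary Lagrangian immersion wherever
$\alpha_{-1}$, the coefficient of $\lambda^{-1}$ in $\Ad B(\mu)$, is not zero.

The converse is proved in \cite{HR2} for contractible $L$. The analogue of the
general case for minimal Lagrangian surfaces in $\CP^2$ is in \cite{DM}.

\begin{proposition}\label{converse}
Every conformal Hamiltonian stationary Lagrangian immersion $f:L\to M$ is the
surface of an admissible datum on $L$.
\end{proposition}
\pf Since $G_0$ is connected and $L$ has the homotopy type of a graph, $f$ has a
global Lagrangian lift. Integrating \eqref{alpha} gives $F:\tilde L\to\Lambda G$
which equals this lift at $\lambda=1$. Its monodromy therefore lies in
$\mathcal Z$. The form $\alpha''_\lambda$ has values in $\Lambda^+\gC$, so the
equation $\dbar V+\alpha''_\lambda V=0$ has local solutions in $\Lambda^+\GC$.
They define a holomorphic principal bundle on $L$, which is topologically
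trivial because the group is connected. By Bungart's theorem \cite{Bu}, a
topologically trivial holomorphic principal bundle over a Stein space, with a
complex Banach Lie structure group, is holomorphically trivial. Hence there is a
global solution $V$. Then $\Phi=FV$ is holomorphic, and
$\Phi^{-1}d\Phi=\Ad V^{-1}(\alpha_\lambda)+V^{-1}dV$ is a potential on $L$.
\bbox

\section{The period problem}

A compact subset of $L$ is \emph{Runge} if its complement has no relatively
compact component. A \emph{domain} is a compact subsurface with real analytic
boundary. We measure forms against a fixed nowhere vanishing holomorphic 1-form
$\varpi$.

Let $S$ be a connected Runge set consisting of a domain $K$ and finitely many
(possibly no) disjoint smooth arcs, which meet $K$ only at their ends and
transversally. Data and admissibility make sense on $S$, if we ask that
$\mu/\varpi$ be continuous on $S$ and holomorphic in the interior. Fix a base
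point $p$ and a lift of it. Two data are \emph{close on $S$} if they have the
same value $\Phi(p)$ and their potentials are uniformly close on $S$. Among data
satisfying (P), condition (I) on a compact set is open, and $f$ and
$\alpha_{-1}$ vary continuously in the uniform norm.

We use the Mergelyan--Bishop theorem \cite{Bi}: a continuous function on a Runge
set, holomorphic in the interior, is a uniform limit of holomorphic functions on
$L$. It extends to $\Pot$-valued functions by truncating Fourier series.

\begin{lemma}\label{periods}
Let $(\mu,\Phi)$ be admissible on $S$, and let $\Delta\ni p$ be a graph onto
which $S$ retracts by deformation. There is a linear map $t\mapsto\nu_t$ from a
real Banach space to the potentials on $L$, bounded on each compact subset of
$L$, with the following property. For each $\Pot$-valued form $\mu'$ close to
$\mu$ in $L^1(\Delta)$ there is $t=t(\mu')$, smooth in $\mu'$ with $t(\mu)=0$,
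such that $\mu'+\nu_t$ with initial value $\Phi(p)$ satisfies {\rm(P)}.
\end{lemma}
\pf The Lie algebra $\mathfrak z=\{\xi\in\Lambda\g:\xi(1)=0\}$ of $\mathcal Z$
is invariant under $\Ad\Lambda G$. It has in $\Lambda\gC$ the closed complement
\[
\mathfrak c=\mathfrak b\oplus\{(\lambda^{-2}+\lambda^2)cY+\lambda^{-1}v_{-1}+X
+\lambda v_1:\ c\in\R,\ v\in\m,\ X\in\g_0\},
\]
which is contained in $\Pot$. Choose a maximal tree in $\Delta$. The remaining
edges give free generators $\gamma_1,\dots,\gamma_n$ of $\pi_1(S,p)$. Choose
$p_j$ inside the $j$-th of these edges and write $\Phi=F_jB_j$ at the
corresponding point of the lift of $\gamma_j$.

The graph $\Delta$ is Runge. So there are holomorphic 1-forms $\omega_j$ on $L$
which approximate, on $\Delta$, bump forms of mass one concentrated near $p_j$.
Put
\[
\nu_t=\sum_j\Ad B_j^{-1}(t_j)\,\omega_j,\qquad t\in\mathfrak c^n.
\]
The derivative of $\chi(\gamma_j)$ in the direction $\nu_t$ is
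$\big(\int_{\gamma_j}\Ad\Phi(\nu_t)\big)\chi(\gamma_j)$. As an operator in $t$,
the integral is as close as we wish to $\Ad F_j(t_j)$. The map
$t\mapsto(\Ad F_j(t_j))_j$ is an isomorphism
$\mathfrak c^n\to(\Lambda\gC/\mathfrak z)^n$, and so is any nearby map. The
implicit function theorem concludes. \bbox

\begin{lemma}\label{mergelyan}
An admissible datum on $S$ can be approximated on $S$ by data which are
admissible near $S$ and whose potentials are holomorphic on $L$. If $S$ is a
domain, they can be chosen with $\alpha_{-1}$ nowhere zero on $S$.
\end{lemma}
\pf Approximate $\mu$ on $S$ by a potential $\mu'$ on $L$ and add
$\nu_{t(\mu')}$. This proves the first claim.

For the second, start from such a datum and apply Lemma~\ref{periods} to it.
Given $z_0\in S$, join $z_0$ to $\Delta$ by an arc if necessary. Choose a
holomorphic form $\omega$ on $L$ with $\omega=\varpi$ at $z_0$ and with $L^1$
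norm at most $\eps$ on the enlarged graph. Add $\lambda^{-1}v_{-1}\omega$ to the
potential, with $v\in\m$ small, and correct the periods. The derivatives of $t$
and of $B(z_0)$ with respect to $v$ are $O(\eps)$. So the derivative of
$(\alpha_{-1}/\varpi)(z_0)$ is
$v\mapsto\Ad B(z_0)|_{\lambda=0}(v_{-1})+O(\eps|v|)$, which is onto $\gC_{-1}$
for small $\eps$.

By compactness, finitely many such forms give a finite dimensional family of
admissible data in which $\alpha_{-1}/\varpi$ is a submersive function of the
parameter at every point of $S$. Since $\dim_\R\gC_{-1}=4>2$, Sard's theorem
gives arbitrarily small parameters for which $\alpha_{-1}$ has no zero. \bbox

\section{The Iwasawa decomposition near the vacuum}

In this section $C$ denotes constants depending only on $M$.

\subsection{A $\dbar$ criterion}

For a function $q$ on $D$ put
\[
|q|_*=\sup_{\lambda\in\C}\int_D\frac{|q(\lambda')|}{|\lambda'-\lambda|}\,
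dA(\lambda').
\]
Here $\dbar$ stands for $\partial/\partial\bar\lambda$.

\begin{lemma}\label{dbar}
Let $\Psi:\bar D\to\GC$ be continuous, twisted, and smooth in $D\setminus\{0\}$,
with $\Psi(0)\in G_0^\C$. Suppose that $q=(\dbar\Psi)\Psi^{-1}$ is bounded and
that $|q|_*$ is smaller than a constant depending only on $M$. Then
$\Psi=e^mB$, where $m$ and $B$ are continuous and twisted on $\bar D$,
$m(S^1)\subset\g$, $\sup|m|\le C|q|_*$, and $B$ is holomorphic in $D$ with
$B(0)\in G_0^\C$.
\end{lemma}
\pf Let $\mathcal Cq(\lambda)=\frac1\pi\int_Dq(\lambda')(\lambda-\lambda')^{-1}dA$
and
\[
\mathcal Sq(\lambda)=\mathcal Cq(\lambda)+\overline{\mathcal Cq(1/\bar\lambda)}
-\operatorname{Re}\mathcal Cq(0).
\]
Then $\mathcal Sq$ is continuous on $\bar D$, real on $S^1$, bounded by
$C|q|_*$, and $\dbar\mathcal Sq=q$. It is twisted if $q\,d\bar\lambda$ is. With
$\psi(x)=x/(e^x-1)$, the map $m\mapsto\mathcal S(\psi(\ad m)q)$ is a contraction
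of a small ball of continuous twisted $\gC$-valued functions. Its fixed point
satisfies $(\dbar e^m)e^{-m}=q$ and $m(0)\in\gC_0$. Hence $B=e^{-m}\Psi$ is
holomorphic in $D\setminus\{0\}$, and therefore in $D$. \bbox

\subsection{A uniform estimate}

The point of the next statement is that its constants do not depend on $r$.

\begin{proposition}\label{key}
There are $\delta_0>0$ and $C$ with the following property. Let $r\ge0$,
$\zeta\in S^1$ and $\delta\le\delta_0$. Let $T:[0,r]\to\Lambda\GC$ solve
\[
T'=T\,(\zeta\lambda^{-2}Y+a(s)),\qquad\|T(0)-1\|\le\delta,
\]
where $a:[0,r]\to\Lambda^+\gC$ is piecewise continuous and
$\|a(s)\|\le\delta(1+s)^{-2}$. Then $T(r)\in\Omega$ and
$\dist(\Pi(T(r)),o)\le C\delta$.
\end{proposition}
\pf We shall find a factorization $T(r)=FB$ with
$\dist(F(\lambda)\cdot o,o)\le C\delta$ for all $\lambda\in S^1$. We may
therefore rotate $\lambda$ and assume $\zeta=1$. Write
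\[
u=\lambda^{-2},\qquad\theta=\arg u,\qquad E=E_r=e^{r(u+1/u)Y}.
\]
Fix a smooth function $\varphi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to
$0$ on $[2,\infty)$.

\medskip\noindent\emph{Step 1: a triangular factorization.}
Let $0<|\lambda|\le1$ and $\sin\theta\ge0$. Subscripts $+,\h,-$ denote
components in $\m^+,\h^\C,\m^-$. Define $\rho(s)\in\m^+$ and $k(s)\in H^\C$ by
\[
\rho(s)=\int_s^re^{i(s'-s)u}\,\hat a_+(s')\,ds',\qquad k'=-\hat a_\h k,\quad
k(r)=1,\qquad\text{where }\hat a=\Ad e^{-\rho}(a).
\]
The kernel has modulus at most $1$. So the first equation is solved by
contraction, and $|\rho|+|k-1|\le C\delta$. Both functions are holomorphic in
$\lambda$ where $\sin\theta>0$. Put $c(s)=\Ad k(s)^{-1}(a_-(s))\in\m^-$. Since
$a_-$ is odd in $\lambda$,
\begin{equation}\label{cbound}
|c(s)|\le C\delta\,|\lambda|\,(1+s)^{-2}.
\end{equation}
We claim that
\[
T(s)^{-1}T(r)=e^{\rho(s)}k(s)\,e^{(r-s)uY}
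\exp\Big(\int_s^re^{i(r-s')u}c(s')\,ds'\Big).
\]
Indeed both sides equal $1$ at $s=r$. We have $\hat a_-=a_-$,
$\rho'=-iu\rho-\hat a_+$ and $\Ad e^\rho(Y+i\rho)=Y$. So the right logarithmic
derivative of the right hand side is
$-\Ad e^\rho(uY+iu\rho+\hat a)=-(uY+a)$, which is that of the left hand side.

As $\m^-$ is abelian, we may split the integral and move one part to the left.
This gives $T(r)=g\,e^{ruY}e^{n_1}$ on $S^1$, with
\begin{align*}
g&=T(0)\,e^{\rho(0)}k(0)\exp\Big(\int_0^r\varphi(s\sin\theta)\,e^{-isu}c(s)\,ds\Big),\\
n_1&=\int_0^r\big(1-\varphi(s\sin\theta)\big)\,e^{i(r-s)u}c(s)\,ds .
\end{align*}
We use $g$ on $S^1$ and $n_1$ on the whole disc. For $\sin\theta\le0$ we do the
same with $\m^+$ and $\m^-$ exchanged. Where $r|\sin\theta|\le1$, both
constructions give $n_1=0$ and $g=T(r)e^{-ruY}$. So they fit together into
twisted maps, and $g$ is smooth on $S^1$.

On the arcs of $S^1$ where $\sin\theta\ge0$, the functions $e^{isu}$ and
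$\varphi(s\sin\theta)e^{-isu}$ are bounded by $e^2$ and have Lipschitz constant
at most $C(1+s)$. Their H\"older $C^{1/2}$ norms are thus at most
$C(1+s)^{1/2}$. Since $(1+s)^{-3/2}$ is integrable, the contraction above works
in the algebra $C^{1/2}$. We obtain
\begin{equation}\label{holder}
\|g-1\|_{C^{1/2}(S^1)}\le C\delta .
\end{equation}

Set $\tilde n_1=\Ad e^{-r\lambda^2Y}(n_1)$. By \eqref{cbound} it is continuous
on $\bar D$ and vanishes at $0$. By \eqref{vacuum},
\begin{equation}\label{first}
T(r)=g\,E\,e^{\tilde n_1}e^{-r\lambda^2Y}\quad\text{on }S^1.
\end{equation}
The function $\tilde n_1$ may be large, but $\dbar\tilde n_1$ is not. Take
$\sin\theta>0$, so that $\tilde n_1=e^{ir/u}n_1$. The operator $\dbar$ falls
only on the cutoff, and $|\dbar\varphi(s\sin\theta)|\le Cs/|\lambda|$. On the
support of this term we have $1\le s\sin\theta\le2$, and since $|u|\ge1$,
\[
|e^{i(r-s)u+ir/u}|=\exp\big((-(r-s)|u|+r|u|^{-1})\sin\theta\big)
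\le e^{s\sin\theta}\le e^2 .
\]
With \eqref{cbound} this gives
\begin{equation}\label{n1}
|\dbar\tilde n_1|\le C\delta\int_{1/\sin\theta}^{2/\sin\theta}\frac{ds}s\le C\delta .
\end{equation}

\medskip\noindent\emph{Step 2: factorization of $g$.}
For $\varsigma\in[-1,1]$ the map
\[
\g\times\h\times\m\to\GC,\qquad(X,\kappa,v)\mapsto e^Xe^{i\kappa}e^{iv-\varsigma Jv}
\]
is a local diffeomorphism at $0$. So for $g$ near $1$ we can write
$g=e^Xe^{i\kappa}e^n$, where $X$, $\kappa$ and $n=iv-\varsigma Jv$ are smooth
functions of $(g,\varsigma)$ vanishing at $g=1$. Note that $n\in\m^\mp$ when
$\varsigma=\pm1$.

Let $\ell=(1+r)^{-1/2}$ and take $\varsigma=\varsigma_0(\sin\theta/\ell)$, where
$\varsigma_0:\R\to[-1,1]$ is a fixed smooth odd function equal to $1$ on
$[1,\infty)$. Because $\tau J=-J\tau$, the loops $X,\kappa,n$ obtained from $g$
are twisted. They are smooth and bounded by $C\delta$.

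We next write $e^{i\kappa}=k_Rk_+$, where $k_R$ is a twisted loop in $H$, and
$k_+:\bar D\to H^\C$ is twisted, continuous, holomorphic in $D$, with
$k_+(0)\in G_0^\C$. The $\g_0$-component of $\kappa$ is a function of
$\lambda^4$. To its exponential we apply the Iwasawa decomposition for smooth
loops in the complexification of the compact group $G_0$
\cite[Theorem 8.1.1]{PrS}. The $Y$-component is central and has no constant
term, and we split its Fourier series. Since $k_R$ is unitary, the maximum
principle gives
\begin{equation}\label{kplus}
|k_+|+|k_+^{-1}|\le C\quad\text{on }\bar D.
\end{equation}

Now we extend $n$ to the disc. Put $t=1-|\lambda|$ and
$\sigma=(\sin^2\theta+\ell^2)^{1/2}$. Extend $g$ to $D$ by extending $\log g$
harmonically. By \eqref{holder}, $|g-1|\le C\delta$ and
$|\nabla g|\le C\delta t^{-1/2}$. Define
\[
n_2=\varphi(8t/\sigma)\,n(g,\varsigma),\qquad\tilde n_2=\Ad E^{-1}(n_2).
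\]
These functions are twisted, smooth on $\bar D$, and supported in
$\{t\le\sigma/4\}\subset\{t<\frac12\}$. We have $|n_2|\le C\delta$ and
$|\nabla n_2|\le C\delta(t^{-1/2}+\sigma^{-1})$.

The operator $\Ad E^{-1}$ is holomorphic in $\lambda$ and multiplies $\m^\mp$ by
$e^{\pm ir(u+1/u)}$. Here $\operatorname{Im}(u+1/u)=(|u|-|u|^{-1})\sin\theta$,
and $4t\le|u|-|u|^{-1}\le Ct$ on the support. Where $|\sin\theta|\ge\ell$, both
$n_2$ and $\dbar n_2$ lie in the eigenspace on which the multiplier decays, and
its modulus is at most $Ce^{-t\sigma/\ell^2}$. Where $|\sin\theta|\le\ell$, both
$rt|\sin\theta|$ and $t\sigma/\ell^2$ are bounded on the support, so the same
bound holds on all of $\m^\C$. Therefore
\[
|\tilde n_2|\le C\delta,\qquad|\dbar\tilde n_2|\le C\delta\,(t^{-1/2}+q_0),\qquad
q_0=\sigma^{-1}e^{-t\sigma/\ell^2}.
\]

The integral of $|\lambda'-\lambda|^{-1}$ over a circle centred at $0$ has only
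a logarithmic singularity, so $|t^{-1/2}|_*\le C$. For $j=\frac32$ and $j=3$,
\[
\int_Dq_0^{\,j}\,dA\le C\int_0^{2\pi}\ell^2\sigma^{-j-1}\,d\theta\le C\ell^{2-j}.
\]
Splitting the integral at $|\lambda'-\lambda|=\ell$ and using H\"older's
inequality, we get
$|q_0|_*\le C(\ell^{1/3}\|q_0\|_{L^3}+\ell^{-1/3}\|q_0\|_{L^{3/2}})\le C$. Hence
\begin{equation}\label{n2}
|\dbar\tilde n_2|_*\le C\delta .
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Since $E$ commutes with $H^\C$, formula \eqref{first} becomes
\[
T(r)=e^Xk_RE\;\Psi\;e^{-r\lambda^2Y}\quad\text{on }S^1,\qquad
\Psi=k_+e^{\tilde n_2}e^{\tilde n_1}.
\]
Locally in $D\setminus\{0\}$, $\tilde n_1$ has values in an abelian algebra, so
$(\dbar e^{\tilde n_1})e^{-\tilde n_1}=\dbar\tilde n_1$. By \eqref{kplus} and
the bound on $\tilde n_2$, the function $q=(\dbar\Psi)\Psi^{-1}$ satisfies
$|q|\le C(|\dbar\tilde n_1|+|\dbar\tilde n_2|)$. It is bounded, and
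$|q|_*\le C\delta$ by \eqref{n1} and \eqref{n2}.

Lemma~\ref{dbar} gives $\Psi=e^mB$. By Lemma~\ref{elem}(a), $T(r)$ lies in
$\Omega$, with real factor $F=e^Xk_RE\,e^m$. On $S^1$ we have $k_RE\in H$ and
$|X|+|m|\le C\delta$, so $\dist(F\cdot o,o)\le C\delta$. \bbox

\subsection{Discs whose boundary is concentrated near a point}

For $v\in\m$ let $b_v=\exp(\lambda v_1+\lambda^3v_{-1})\in\Lambda^+\GC$. The
surface $w\mapsto\Pi(b_ve^{w\lambda^{-2}Y})$ passes through $o$ at $w=0$. We
show that it sends a large circle close to $e^v\cdot o$.

\begin{lemma}\label{discs}
There are $R_0,\eta_0,C_0>0$, depending only on $M$, such that for $|v|\le\eta_0$
and $|w|\le R_0$ the loop $b_ve^{w\lambda^{-2}Y}$ lies in $\Omega$, and its image
$f_v(w)$ under $\Pi$ satisfies
\[
\dist(f_v(w),o)\le C_0|v|,\qquad
\dist(f_v(w),e^v\cdot o)\le\tfrac14|v|\quad\text{if }|w|=R_0 .
\]
\end{lemma}
\pf For any fixed $R_0$ and small $v$, the map $f_v(w)$ is defined and smooth in
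$(v,w)$, and $f_0(w)=o$. By \eqref{vacuum} its derivative with respect to $v$ at
$0$ is
\[
A_wv=\Big(\Ad E_w\;\pi\big(\Ad E_w^{-1}(\lambda v_1+\lambda^3v_{-1})\big)\Big)
\Big|_{\lambda=1}.
\]
Write $\lambda v_1+\lambda^3v_{-1}=(\lambda^{-1}v_{-1}+\lambda v_1)
-(1-\lambda^4)\lambda^{-1}v_{-1}$. The first term is real, so it contributes $v$
to $A_wv$.

For the second, put $W=\lambda^{-1}\Ad E_w^{-1}(v_{-1})$. On $\m^\C$-valued
loops, $\pi$ is the part of negative degree plus its conjugate. The sum of the
Fourier coefficients of negative index of $(1-\lambda^4)W$ telescopes to
$\sum_{k=-4}^{-1}\hat W_k$. Now $\Ad E_w^{-1}$ acts on $\m^\pm$ by
$\exp(\mp2i\operatorname{Re}(w\lambda^{-2}))$. Each Fourier coefficient of this
function is zero or has the modulus of a Bessel function of $2|w|$, so it tends
to $0$ as $|w|\to\infty$, uniformly in $\arg w$.

We can thus fix $R_0$ so that $|A_wv-v|\le\frac18|v|$ for $|w|=R_0$. Taylor's
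formula then gives $\eta_0$ and $C_0$. \bbox

We take $\eta_0$ smaller than the injectivity radius of $M$.

\section{Deformations near a boundary curve}

Let $K$ be a connected Runge domain. We consider a \emph{collar}, that is, a
holomorphic embedding in $L$ of the part $\{-3l_0<x<l+3l_0\}$ of the cylinder
$\C/2\pi i\Z$, where $z=x+iy$, $l\ge0$ and $l_0>0$. We assume that it meets $K$
exactly in $\{x\le0\}$, and that the base point lies outside it. We write $K_s$
for the domain obtained by moving the boundary curve $\{x=0\}$ to $\{x=s\}$, and
assume that these domains are Runge. Frames on the collar are considered on a
compact fundamental region of its universal cover, which is enough by (P).

\subsection{Adding a large Maslov form}

\begin{lemma}\label{large}
Let $(\mu,\Phi)$ be admissible near $K$, with $\mu$ holomorphic on $L$. Let
$V:\C/2\pi i\Z\to\Lambda^+\GC$ be holomorphic, let $R>0$, and put
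$w_N=Re^{Nz}$ for $N\in\mathbb N$. For large $N$ there are data
$(\mu_N,\Phi_N)$ near $K_{l+2l_0}$ which satisfy {\rm(P)} and, as $N\to\infty$:
\begin{enumerate}
\item[\rm(i)] they converge to $(\mu,\Phi)$ on $K_s$ for each $s<0$;
\item[\rm(ii)] $\mu_N=\mu+\lambda^{-2}\Ad V(Y)\,dw_N+o(1)$ uniformly on
$\{-l_0\le x\le l+2l_0\}$;
\item[\rm(iii)] for each $R'$, $\Phi_NV=\Phi V\,e^{w_N\lambda^{-2}Y}(1+o(1))$
uniformly on $\{x\ge-l_0,\ |w_N|\le R'\}$.
\end{enumerate}
\end{lemma}
\pf Multiply $\lambda^{-2}\Ad V(Y)\,dw_N$ by a cutoff equal to $0$ for
$x\le-2l_0$ and to $1$ for $x\ge-l_0$, and extend it by zero to $K$. The $\dbar$
of this form is $O(Ne^{-Nl_0})$. Solving a $\dbar$ equation with a Cauchy kernel
on a fixed neighbourhood of $K_{l+2l_0}$, we make the form holomorphic by a
correction of the same order. Add the result to $\mu$. Then correct the periods
by Lemma~\ref{periods}, with $\Delta\subset K_{-2l_0}$. The parameter $t$ tends
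to $0$, which proves (i) and (ii).

Let $\mu^V=(\Phi V)^{-1}d(\Phi V)$. By (ii), the Maurer--Cartan form of
$\Phi_NVe^{-w_N\lambda^{-2}Y}$ is $\Ad e^{w_N\lambda^{-2}Y}(\mu^V+o(1))$. Where
$|w_N|\le R'$ this equals $\mu^V+O(|w_N|)+o(1)$. Along horizontal segments in
that region $\int|w_N|\,dx\le R'/N$. Starting from $x=-l_0$, where (i) applies,
Gronwall's lemma gives (iii). \bbox

\begin{proposition}\label{moves}
Let $(\mu,\Phi)$ be admissible near $K$, with surface $f$. Let $\eps>0$ and let
$l'>0$ be small enough. In each of the following two cases there is a datum, as
close as we wish to $(\mu,\Phi)$ on $K_{-l'}$, with the stated properties. We
denote its surface by $f'$.
\begin{enumerate}
\item[\rm(a)] It is admissible near $K_l$, and
$\dist(f'(x+iy),f(iy))<\eps$ for $-l'\le x\le l$.
\item[\rm(b)] Let $f_*$ be continuous on $\{x=0\}$, with
$\dist(f,f_*)<\eta\le\eta_0$ there. The datum is admissible near $K$, and
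\[
\dist(f'(x+iy),f(iy))<C_0\eta+\eps\quad(-l'\le x\le0),\qquad
\dist(f'(iy),f_*(iy))<\tfrac14\eta+\eps .
\]
\end{enumerate}
\end{proposition}
\pf Take $l'<l_0$ so small that $\dist(f(x+iy),f(iy))<\eps/2$ for
$-l'\le x\le0$. By Lemma~\ref{mergelyan} we may assume that $\mu$ is holomorphic
on $L$. Let $\Phi=FB$ be the normalized factorization.

In case (a) put $v=0$, $R=1$ and $R'=e^2$. In case (b) put $R=R'=R_0$, and
define a continuous function $v(y)\in\m$ with $|v|<\eta$ by
$f_*(iy)=F(iy)|_{\lambda=1}\,e^{v(y)}\cdot o$. Let $\delta>0$ be small. By
Lemma~\ref{elem}(b) there is a holomorphic map $V$ with
\[
\|b_{v(y)}^{-1}B(iy)V(iy)-1\|\le\delta .
\]
We fix $\delta$ and $V$, apply Lemma~\ref{large}, and let $N\to\infty$. It
remains to check (I) and the estimates for $x\ge-l'$.

\medskip\noindent\emph{The region $|w_N|\le R'$.}
For $x\le-N^{-1/2}$, both $w_N$ and $\Phi_N-\Phi$ tend to $0$ uniformly, by
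(iii). So (I) and the estimates hold there for large $N$. For $x\ge-N^{-1/2}$,
(iii) gives
\begin{equation}\label{inner}
\Phi_N(z)V(z)=F(iy)\,b_{v(y)}\,g\,e^{w_N\lambda^{-2}Y},\qquad\|g-1\|\le2\delta .
\end{equation}
The loops $b_{v(y)}e^{w\lambda^{-2}Y}$ with $|w|\le R'$ form a compact subset of
$\Omega$ which does not depend on $\delta$ or $N$. So for small $\delta$ we have
$\Phi_N(z)\in\Omega$, and $\Pi(\Phi_N(z))$ is within $\eps/2$ of
$F(iy)|_{\lambda=1}\cdot f_{v(y)}(w_N)$. With Lemma~\ref{discs} this proves (b).
It also proves (a) for $x\le2/N$.

\medskip\noindent\emph{The region $2/N\le x\le l$ in case {\rm(a)}.}
Below, implied constants may depend on $\mu$, $V$ and the collar, but not on $N$
or on the point. By (ii) and the Cauchy estimates, the potential of $\Phi_NV$ is
\[
\big(\lambda^{-2}(Ne^{Nz}+\beta'(z))\,Y+\xi(z)\big)\,dz ,
\]
where $\xi$ has no power below $\lambda^{-1}$, and $\beta'$, $\xi$ and their
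first derivatives are $O(1)$ on $\{-l_0/2\le x\le l+l_0\}$.

Fix $z_1=x_1+iy_1$ in the region. Let $\beta$ be the local primitive of $\beta'$
vanishing at $iy_1$, and put $h=e^{Nz}+\beta$. On the rectangle
$-1/N\le x\le l+1/N$, $|y-y_1|\le1/N$ we have $\beta e^{-Nz}=O(1/N)$. Hence
$h=e^{N\tilde z}$, where $\tilde z=z+O(N^{-2})$ is holomorphic. Write
$h(z_1)=\zeta r$ with $|\zeta|=1$; then $r>1$ and $\log r=O(N)$. By Rouch\'e's
theorem there is a path $z(s)$ in the rectangle, $1\le s\le r$, with
\[
h(z(s))=\zeta s,\qquad z(r)=z_1,\qquad z(1)=iy_1+O(N^{-2}).
\]
Along it $|h'|\ge Ns/2$ and $h''=O(N^2s)$. So $U(s)=F(iy_1)^{-1}(\Phi_NV)(z(s))$
satisfies
\[
U'=U(\zeta\lambda^{-2}Y+A),\qquad A=\frac{\zeta\,\xi}{h'},\qquad
\|A\|=O\Big(\frac1{Ns}\Big),\qquad\|A'\|=O\Big(\frac1{Ns^2}\Big).
\]

Write $A=A_\h+A_\m$ and put $\kappa=\zeta^{-1}\lambda^2[Y,A_\m]$. Then $A_\h$
lies in $\Lambda^+\gC$, $\kappa$ is divisible by $\lambda$, and
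$[\kappa,\zeta\lambda^{-2}Y]=A_\m$. Expanding $\Ad e^{-\kappa}$, we find
\[
(Ue^\kappa)'=Ue^\kappa\,(\zeta\lambda^{-2}Y+A_\h+a_1),\qquad
a_1\in\Lambda^+\gC,\qquad\|a_1\|=O\Big(\frac1{Ns^2}\Big).
\]
Let $k'=kA_\h$ with $k(1)=1$. Since $\int_1^r\|A_\h\|\,ds=O(N^{-1}\log r)=O(1)$,
both $k$ and $k^{-1}$ are $O(1)$. They lie in $\Lambda^+\GC$ and commute with
$Y$. Thus $T=Ue^\kappa k^{-1}$ solves
\[
T'=T(\zeta\lambda^{-2}Y+a),\qquad a=\Ad k(a_1)\in\Lambda^+\gC,\qquad
\|a\|=O\Big(\frac1{Ns^2}\Big).
\]

By \eqref{inner}, $T(1)=g'e^{\zeta\lambda^{-2}Y}$ with $\|g'-1\|\le3\delta$ for
large $N$. Extend $T$ to $[0,1]$ by $g'e^{s\zeta\lambda^{-2}Y}$, so that $a=0$
there. For large $N$, Proposition~\ref{key} applies with $3\delta$ in place of
$\delta$. It gives $\Phi_N(z_1)\in\Omega$ and
$\dist(\Pi(\Phi_N(z_1)),f(iy_1))\le3C\delta$, where $C$ depends only on $M$.
This proves (a), provided $\delta$ was chosen small enough. \bbox

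\subsection{Following a continuous map across an annulus}

Put $C_1=2C_0+3$.

\begin{proposition}\label{cross}
Let $l>0$ and let $f_*:K_l\to M$ be continuous. Let $(\mu,\Phi)$ be admissible
near $K$, with $\dist(f,f_*)<\eta\le\eta_0/2$ on $\{x=0\}$. For every $\eta'>0$
there is a datum admissible near $K_l$, as close as we wish to $(\mu,\Phi)$ on
$K$, whose surface $f'$ satisfies
\[
\dist(f',f_*)<C_1\eta\ \text{ on }\{0\le x\le l\},\qquad
\dist(f',f_*)<\eta'\ \text{ on }\{x=l\}.
\]
\end{proposition}
\pf Choose $0<l_1<\dots<l_n=l$ as follows. The given datum is admissible near
$K_{l_1}$, with $\dist(f,f_*)<\eta$ for $0\le x\le l_1$. The map $f_*$
oscillates by less than $\eta/4$ on each horizontal segment between consecutive
circles $\{x=l_j\}$.

Suppose that we have a datum near $K_{l_j}$ whose distance to $f_*$ is less than
$C_1\eta$ on $\{0\le x\le l_j\}$ and less than $\eta$ on $\{x=l_j\}$. We apply
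Proposition~\ref{moves} twice, with $\eps$ and $l'$ very small. Part (a) extends
the datum to $K_{l_{j+1}}$, with distance less than $2\eta$ on the new annulus
and on the thin collar where the surface was changed. Part (b), applied at
$\{x=l_{j+1}\}$, brings the distance on that circle below $\eta/2+\eps<\eta$. In
the thin collar used for (b), the distance stays below
$2C_0\eta+\eps+2\eta+\eta/4<C_1\eta$. Elsewhere the changes are as small as we
wish.

After finitely many steps we reach $K_l$. Each further application of (b) halves
the bound on $\{x=l\}$ and preserves the bound $C_1\eta$. Finitely many of them
finish the proof. \bbox

\section{The global Weierstrass representation}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $M$ be one of the five spaces, $L$ an open Riemann surface, and
$K\subset L$ a Runge compact set, possibly empty. Let $(\mu_*,\Phi_*)$ be an
admissible datum near $K$, and let $f_*:L\to M$ be a continuous map which
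coincides with its surface near $K$. Let $\eps:L\to(0,\infty)$ be continuous.

Then there is a datum $(\mu,\Phi)$, admissible on the whole of $L$, whose
surface $f$ is a complete conformal Hamiltonian stationary Lagrangian immersion
such that:
\begin{enumerate}
\item[\rm(i)] $\dist(f,f_*)<\eps$ everywhere on $L$;
\item[\rm(ii)] on $K$, $\mu$ and $f$ are as close as we wish to $\mu_*$ and
$f_*$ in the $C^\infty$ topology;
\item[\rm(iii)] the tangent section of $f$ is homotopic to any prescribed
continuous lift $s_*:L\to G/G_0$ of $f_*$ which agrees near $K$ with the tangent
section of $(\mu_*,\Phi_*)$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{converse}, the theorem applies to every continuous map $f_*$
which is a conformal Hamiltonian stationary Lagrangian immersion near $K$.

\medskip\pf If $K$ is empty, we deform $f_*$ and $s_*$ slightly so that they are
constant near a point, and use the zero potential there. So assume that $K$ is
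not empty. Choose Runge domains $K^0\subset K^1\subset\cdots$ exhausting $L$,
each in the interior of the next. We take $K^n$ connected for $n\ge1$, and $K^0$
a neighbourhood of $K$ near which the hypotheses hold.

\medskip\noindent\emph{Step 1: completeness follows from {\rm(i)}, after a
change of $f_*$ and $\eps$.}
Around the boundary curves of the $K^n$, $n\ge1$, choose disjoint thin closed
annuli $\{0\le x\le l\}$ missing $K^0$. Every divergent path crosses infinitely
many of them. On such an annulus choose a continuous orthonormal frame of the
pull-back of $TM$ by $f_*$, and replace $f_*$ by
\[
\exp_{f_*}\big(\eta\,\psi(x)\,(\cos jx,\ \sin jx,\ \cos jy,\ \sin jy)\big).
\]
Here $\psi$ is a cutoff equal to $1$ on the middle third, $\eta$ is a small
constant with $4\eta<\eps$ on the annulus, and $j$ is a large integer. By
uniform continuity, when $j$ is large the new map sends points of the middle
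third at distance $1/j$ to points at distance at least $\eta/2$. So any map
within $\eta/8$ of it sends a path crossing the annulus to a path of length at
least $(jl/3-1)\eta/4$. This exceeds $1$ for large $j$.

Replace $\eps$ by a continuous function which is at most $\eps/2$, and at most
$\eta/8$ on each annulus, and deform $s_*$ along with $f_*$. It now suffices to
construct an immersion satisfying (i)--(iii).

\medskip\noindent\emph{Step 2: the induction.}
The group $\pi_1(G/G_0)$ is a quotient of $\pi_1(G)$, hence abelian, and $L$ has
the homotopy type of a graph. So the homotopy class of a map $L\to G/G_0$ is
determined by the induced homomorphism on $H_1(L;\Z)$. Put
\[
\epsilon_n=\min\Big(\frac{\eta_0}2,\ \frac1{C_1}\min_{K^{n+1}}\eps\Big).
\]
Starting with the given datum, we construct data $(\mu_n,\Phi_n)$, admissible
near $K^n$ and with surfaces $f_n$, such that:
\begin{itemize}
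\item $\dist(f_n,f_*)<\eps$ on $K^n$, and $\dist(f_n,f_*)<\epsilon_n$ on
$\partial K^n$;
\item the tangent section and $s_*$ induce the same homomorphism on $H_1(K^n)$;
\item for $n\ge1$, $\alpha_{-1}$ has no zero on $K^n$, and $\mu_n$ and $f_n$ are
as close as we wish to $\mu_{n-1}$ and $f_{n-1}$ on $K^{n-1}$. The value
$\Phi_n(p)$ at a base point $p$ inside $K^0$ does not depend on $n$.
\end{itemize}

Suppose that $(\mu_n,\Phi_n)$ is given, with $\Phi_n=FB$. Since $K^n$ is Runge
and $K^{n+1}$ is connected, we can attach finitely many disjoint arcs to $K^n$
so that $K^{n+1}$ is a regular neighbourhood of the union $S$. In particular $S$
is connected and Runge.

Extend $F|_{\lambda=1}$ smoothly along the arcs to a map $F^1:S\to G$ with
$\dist(F^1\cdot o,f_*)<\epsilon_n$ on them. This is possible because $H$ is
connected. As $M$ is simply connected, $\pi_1(H)\to\pi_1(G)$ is onto. So by
inserting loops of $H$ on the arcs we arrange that $F^1G_0$ and $s_*$ agree on
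$H_1(S)$.

Extend $B$ smoothly along the arcs in the connected group $\Lambda^+\GC$. Extend
$\alpha_\lambda$ along the arcs as a form with values in $\Lambda\g\cap\Pot$
which equals $(F^1)^{-1}dF^1$ at $\lambda=1$. This is possible because
evaluation maps $\Lambda\g\cap\Pot$ onto $\g$. All these extensions are chosen
to agree with the existing objects near the ends of the arcs. Now integrate
$dF=F\alpha_\lambda$ on the universal cover of $S$, keeping the value at $p$.
Then $F|_{\lambda=1}=F^1$, so $\Phi=FB$ and
$\mu=\Ad B^{-1}(\alpha_\lambda)+B^{-1}dB$ form an admissible datum on $S$. On
$K^n$ it has potential $\mu_n$ and surface $f_n$.

Lemma~\ref{mergelyan} approximates it by a datum admissible near a thin regular
neighbourhood $K'$ of $S$. We can take $K'$ to be a domain such that the
distance to $f_*$ is less than $\epsilon_n$ on
$K'\setminus\operatorname{int}K^n$. The set
$K^{n+1}\setminus\operatorname{int}K'$ is a finite union of annuli with real
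analytic boundaries. Each is conformal to some $\{0\le x\le l\}$, and the
coordinate extends to a collar by reflection. Apply Proposition~\ref{cross} to
these annuli in turn, with $\eta=\epsilon_n$ and $\eta'=\epsilon_{n+1}$. Finally
apply the second part of Lemma~\ref{mergelyan} on $K^{n+1}$. The resulting datum
has all the required properties; the one on homology holds because the changes
are small on $S$.

\medskip\noindent\emph{Step 3: the limit.}
On each $K^n$, $n\ge1$, condition (I), the non vanishing of $\alpha_{-1}$, the
inequality $\dist(f,f_*)<\eps$ and the condition on homology are open, while (P)
is closed. If the successive approximations are close enough, the data converge
locally uniformly to an admissible datum on $L$ which retains all of them. This
gives an immersion satisfying (i) and (iii). Property (ii) follows from the
uniform approximation on $K^0$, the Cauchy estimates and the smoothness of
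$\Pi$. \bbox

\subsection{Consequences}

\begin{corollary}
For every open Riemann surface $L$ and each of the five spaces $M$, complete
conformal Hamiltonian stationary Lagrangian immersions are dense in $C^0(L,M)$
for the fine topology.
\end{corollary}

This is the case $K=\emptyset$. It gives at once the existence of surfaces with
prescribed global behaviour.

\begin{corollary}
Let $U\subset M$ be a non empty connected open set. Every open Riemann surface
has a complete conformal Hamiltonian stationary Lagrangian immersion into $U$
with dense image. If $U$ is not compact, it also has one which is proper as a
map to $U$.
\end{corollary}
\pf There is a continuous map $L\to U$ sending a divergent sequence onto a dense
sequence. If $U$ is not compact, there is also a proper map $L\to U$: compose a
proper function $L\to[0,\infty)$ with a proper ray in $U$. Apply
Theorem~\ref{main} to these maps, with $\eps$ tending to $0$ at infinity and
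smaller than half the distance from $f_*$ to $M\setminus U$. \bbox

\subsection{The role of the hypotheses}

The potential has to be changed, and in general so does its term of order
$\lambda^{-2}$. Indeed an admissible datum without this term gives a branched
minimal surface. In $\CD^2$ such a surface has curvature bounded above by a
negative constant, so by the Ahlfors--Schwarz lemma it is constant if $L=\C$.
For instance the potential $\lambda^{-1}v_{-1}\,dz$, with $v\neq0$ and
$\Phi(0)=1$, is admissible near $0$ but not on $\C$. Thus the hypothesis on the
Iwasawa decomposition in \cite[Theorem 3.5]{HR2} cannot simply be deleted.

The Runge condition is necessary. Suppose that $L\setminus K$ has a relatively
compact component, and let $h$ be meromorphic on $L$ with a single pole, lying
in that component. The datum $\Phi_*=e^{\lambda^{-2}hY}$ is admissible near $K$.
By the maximum principle its potential is not a uniform limit on $K$ of
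potentials on $L$.

The theorem also fails for closed surfaces. On the sphere the Maslov form
vanishes, so there is no solution at all in $\C^2$.

Finally, our method depends on the loop group formulation. It does not cover
products of surfaces with different curvatures, which are Hermitian symmetric
but not Einstein, nor other K\"ahler surfaces. We do not know whether the
density statement holds for them.

\end{document}
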